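\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newtheorem{corr}{Corollary}

\def\dom{\mathrm{dom}\,}
\def\dist{\mathrm{dist}}
\def\cco{\overline{\mathrm{co}}\,}
\def\pa{\partial}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\Ri}{\mathbb{R}\cup\{+\infty\}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\def\eps{\varepsilon}
\def\la{\lambda}
\def\U{\mathcal U}
\def\PP{\mathcal P}

\title{Gradient Curves and Spaces Euclidean at Infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We characterise the Banach spaces in which every lower semicontinuous convex function has curves of maximal slope, and in which this remains true after adding finitely many coordinates. They are the reflexive spaces whose norm is Euclidean along weakly null sequences. In particular, an infinite-dimensional $L^p$ space has this property only for $p=2$. On $\ell_p$, $p\neq2$, an $\alpha$-H\"older derivative guarantees existence exactly when $\alpha\ge p-1$.
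\end{abstract}

\section*{Introduction}
De Giorgi, Marino and Tosques \cite{GMT} introduced the slope in order to define curves of steepest descent. For a convex function $f$ on a reflexive space with duality map $J$, these \emph{gradient curves} are the solutions of
$$
 J(u')+\pa f(u)\ni0.
$$
In a Hilbert space they exist for every proper lower semicontinuous convex $f$, see \cite{B}, and the same holds in Hadamard spaces \cite{May}. In other Banach spaces the standard existence theorems need compactness of the sub-level sets, or some substitute for it, see e.g. \cite{Co,AGS,MRS} and the recent \cite{GQ}.

This gap has shaped the theory of determination of functions by slopes. In Hilbert spaces the determination theorem was proved by following gradient curves \cite{BCD,PSV}. In Banach spaces Thibault and Zagrodny \cite{TZ} use transfinite induction instead, and Ivanov and Zlateva \cite{IZ} use the Ekeland Variational Principle. The convexity criterion in \cite{BDL} relies on approximate descent curves. Conversely, \cite{DC} derives Ekeland-type principles under the assumption that exact curves exist. So one would like to know in which spaces they do exist.

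We answer this question up to finitely many coordinates. Call a reflexive space $X$ \emph{Euclidean at infinity} if for all $x\in X$ and all weakly null sequences $\{v_n\}$ and $\{w_n\}$
\be\label{eq:E1}
 \|v_n+w_n\|^2+\|v_n-w_n\|^2-2\|v_n\|^2-2\|w_n\|^2\to0,
\ee
\be\label{eq:E2}
 \|x+v_n\|-\|x+w_n\|\to0\quad\Longleftrightarrow\quad\|v_n\|-\|w_n\|\to0.
\ee
This class contains all Hilbert spaces, all finite-dimensional spaces, and some spaces not isomorphic to a Hilbert space. It is stable under passing to $\ell_p^m\oplus_pX$. Our main result, Theorem~\ref{thm:main}, is a dichotomy for an arbitrary Banach space $X$ and $1<p<\infty$. \emph{If $X$ is Euclidean at infinity, then gradient curves exist for all lower semicontinuous convex functions, with no compactness assumption. If it is not, then some convex Lipschitz function on $\ell_p^5\oplus_pX$ has no gradient curve from the origin.} The classical spaces absorb the five coordinates. In general one cannot dispense with all of them, as shown in the Appendix.

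The second alternative is related to the failure of Peano's Theorem in infinite dimensions \cite{Ce,G,HJ}. There the vector field may be chosen freely, while here it is dictated by the norm and a convex function. Our approach is to make a convex function carry out a prescribed list of metric projections, and then to write a list which cannot be carried out. As in Cellina's example \cite{Ce}, the contradiction comes from a supremum which is not attained. The use of products of metric projections to detect inner products goes back to Stiles \cite{S}.

Section~\ref{sec:def} fixes the terminology. Sections~\ref{sec:null} and~\ref{sec:prog} contain the lemmas on weakly null sequences and on lists of projections. The characterisation is proved in Section~\ref{sec:res} and applied to concrete spaces in Section~\ref{sec:class}.

\section{Definitions}\label{sec:def}
All Banach spaces are real, and $J:=\pa(\|\cdot\|^2/2)$. For a proper lower semicontinuous convex $f:X\to\Ri$, the local and the global slope both equal
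$$
 |\nabla f|(x)=\min\{\|\xi\|:\ \xi\in\pa f(x)\},
$$
where $\min\varnothing=+\infty$. This function is lower semicontinuous. It is also a strong upper gradient: if $u$ is an absolutely continuous curve with metric derivative $|u'|$, then $|f(u(t))-f(u(s))|\le\int_s^t|\nabla f|(u)|u'|$. See \cite[Theorem 1.2.5 and Proposition 1.4.4]{AGS}.

A \emph{gradient curve} of $f$ is a map $u$ from a non-degenerate interval to $\dom f$ such that $u$ and $f\circ u$ are locally absolutely continuous and
$$
 -(f\circ u)'=|u'|^2=|\nabla f|^2(u)\quad\text{a.e.}
$$
It is a gradient curve \emph{from $x$} if the interval begins at $0$ and $u(0)=x$. We say that $X$ has the \emph{descent property} if each proper lower semicontinuous convex function on $X$ has a gradient curve on $[0,\infty)$ from each point of its domain.

If $X$ is reflexive, a gradient curve is differentiable a.e. For $\xi\in\pa f(u(s))$ the function $f\circ u-\xi\circ u$ is minimal at $s$. So, for a.e. $s$, a subgradient $\xi$ of least norm satisfies $\|\xi\|=\|u'\|$ and
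\be\label{eq:steep}
 \xi(u')=-\|\xi\|\,\|u'\|.
\ee

Fix a free ultrafilter $\U$ on $\N$. Let $W$ be the space of weakly null sequences $w=\{w_n\}$ in $X$ with $\|w\|:=\lim_\U\|w_n\|$, where sequences at distance zero are identified. For $x\in X$ set
$$
 g_x(w):=\lim_\U\|x+w_n\|,\quad w\in W.
$$
The function $g_x$ is convex and $1$-Lipschitz, $g_x\ge g_x(0)=\|x\|$, and $g_{\la x}(\la w)=|\la|g_x(w)$.

From now on $1<p<\infty$, and $\alpha\in(0,1]$ satisfies $\alpha<p-1$, unless stated otherwise. Put
$$
 \mu:=1-\frac{\alpha}{p-1},\qquad C:=\frac{6\cdot4^{1/(p-1)}}{\mu}.
$$
A \emph{step} in a Banach space $Y$ is a pair $(A,d)$, where $A$ is a non-empty closed convex set and the number $d>0$ is called the \emph{capacity}. A \emph{program} is a totally ordered, at most countable family of steps $(A_i,d_i)$ such that $\sup_i\dist(0,A_i)<\infty$ and $\sum_id_i^\gamma<\infty$ for all $\gamma>0$. It need not have a first step.

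A \emph{run} from $y_0$ is a family of vectors $h_i$ with $\|h_i\|\le Cd_i$ such that the points $y_i^-:=y_0+\sum_{j<i}h_j$ and $y_i^+:=y_i^-+h_i$ satisfy
\be\label{eq:R1}
 \dist(y_i^+,A_i)=\dist(y_i^-,A_i)-\|h_i\|,
\ee
\be\label{eq:R2}
 \dist(y_i^-,A_i)\le d_i\ \Longrightarrow\ y_i^+\in A_i.
\ee
The run \emph{ends} at $y_0+\sum_ih_i$. A step is \emph{completed} if $y_i^+\in A_i$. In that case $y_i^+$ is a nearest point to $y_i^-$ in $A_i$, by \eqref{eq:R1}. For a program $\PP$ and $\la>0$, the program $\la\PP$ has steps $(\la A_i,\la d_i)$. Its runs are those of $\PP$ multiplied by $\la$.

\section{Properties of weakly null sequences}\label{sec:null}
In this section $X$ is reflexive.

\begin{lemm}\label{lem:W}
The space $X$ is Euclidean at infinity if and only if both of the following hold:
\begin{itemize}
\item[(W1)] $W$ is an inner product space and, for each $x$, the value $g_x(w)$ depends only on $\|w\|$;
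\item[(W2)] $g_x(w)>\|x\|$ for all $x\in X$ and $w\neq0$.
\end{itemize}
In this case $g_x(w)$ is a strictly increasing function of $\|w\|$.
\end{lemm}
\begin{proof}
A convex function on $[0,\infty)$ with a strict minimum at $0$ is strictly increasing. So (W1) and (W2) imply the last claim. Together they say precisely that the parallelogram law holds in $W$ and that $g_x(v)=g_x(w)\Leftrightarrow\|v\|=\|w\|$.

These two statements follow from \eqref{eq:E1} and \eqref{eq:E2} applied to a subsequence along which the norms involved tend to their $\U$-limits. Conversely, if \eqref{eq:E1} or \eqref{eq:E2} fails, then it fails on a subsequence along which all the norms involved converge. This subsequence violates one of the two statements.
\end{proof}

The next lemma will take the place of compactness.

\begin{lemm}\label{lem:key}
Let $X$ be Euclidean at infinity, and let $\{w_n\}$ and $\{z_n\}$ be weakly null. Let $\|v_n\|\le L$, $j_n\in J(v_n)$ and $\limsup j_n(w_n)\le0$. If $\phi_n\in J(z_n)$ converge weakly to $\phi$, then
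$$
 \limsup\,(\phi_n-\phi)(v_n)\le2L\limsup\|z_n-w_n\|.
$$
\end{lemm}
\begin{proof}
We may assume that the left-hand side is a limit and that $v_n\to x$ weakly. Let $v:=\{v_n-x\}\in W$, so $\|v\|\le2L$. For $\eps>0$ we have
$$
 \|v_n-\eps w_n\|^2\ge\|v_n\|^2-2\eps j_n(w_n).
$$
Hence $g_x(v-\eps w)\ge g_x(v)$, and Lemma~\ref{lem:W} gives $\|v-\eps w\|\ge\|v\|$. Therefore $\langle w,v\rangle\le0$.

The functional $b\mapsto\lim_\U\phi_n(b_n)$ on $W$ has norm at most $\|z\|$ and takes the value $\|z\|^2$ at $z$. So it is $\langle z,\cdot\rangle$, and
$$
 \lim(\phi_n-\phi)(v_n)=\lim_\U\phi_n(v_n-x)=\langle z,v\rangle\le\langle z-w,v\rangle\le2L\|z-w\|.
$$
\end{proof}

We now show that if (W1) fails, a product of metric projections dilates a whole sequence. For later use we normalise this sequence by
\be\label{eq:rho}
 0<\rho-\|w_n\|\le10^{-3n-2},\quad\forall n\ge1.
\ee
If $\|w_n\|\to\rho\in(0,1]$ and $w_n\ne0$, this is achieved by multiplying $w_n$ by scalars tending to $1$. It is inherited by subsequences.

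\begin{lemm}\label{lem:amp}
Suppose that (W1) fails. Then there are $\Lambda\ge10^7$, $\rho>0$, $e\in X$, a weakly null sequence $\{w_n\}$ satisfying \eqref{eq:rho}, and closed convex sets $B_1,\dots,B_m\subset X$ with the following property. The points $e_n:=e+w_n$ lie in the unit ball. If one starts at $e_n$ and passes successively to a nearest point in $B_1,\dots,B_m$, then all these nearest points are unique and the last one is $\Lambda e_n$.
\end{lemm}
\begin{proof}
Since $W\neq\{0\}$, there is a normalised weakly null basic sequence in $X$. Three disjoint subsequences of it are independent in $W$. So (W1) fails on some three-dimensional subspace $V\subset W$. Let $\Gamma$ be the set of pairs $(v,\phi)\in V\times V^*$ such that $\phi\neq0$ is the derivative at $v$ of $g_x\restriction_V$ for some $x\in X$. For such a pair $\phi(v)\ge g_x(v)-g_x(0)>0$.

\textsc{Step 1:} there are three pairs $(v_i,\phi_i)\in\Gamma$ with $\det(\phi_i(v_j))<0$.

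Suppose not. Let $v_1,v_2$ be unit vectors at which the norm $g_0$ of $V$ has derivatives $\phi_1,\phi_2$, and let $|\phi_1(v_2)|<1$. Then $D:=1-\phi_1(v_2)\phi_2(v_1)>0$. Let $\Pi$ be the projection onto $\mathrm{span}\{v_1,v_2\}$ along $\ker\phi_1\cap\ker\phi_2$. For a third pair $(v,\phi)$ the determinant equals $D\phi(v-\Pi v)$. So
\be\label{eq:sign}
 \phi(v-\Pi v)\ge0,\quad\forall(v,\phi)\in\Gamma.
\ee
We claim that
\be\label{eq:Pi}
 g_x(\Pi v)\le g_x(v),\quad\forall x\in X,\ \forall v\in V.
\ee
Otherwise $g_x(\tilde v)>g_x(v)$ for $\tilde v:=\Pi v+\eps(v-\Pi v)$ and some $\eps\in(0,1)$. The map $v\mapsto\tilde v$ is invertible, so after a small change of $v$ the function $g_x\restriction_V$ has a derivative $\phi$ at $\tilde v$. Then $\phi(v-\tilde v)<0$. As $v-\tilde v$ is a positive multiple of $\tilde v-\Pi\tilde v$, this contradicts \eqref{eq:sign}.

In particular, $\|\Pi\|=1$. Every plane in $V$ is a limit of planes $\mathrm{span}\{v_1,v_2\}$ as above: take $v_1$ close to the plane, and then $v_2$ close to its intersection with $\ker\phi_1$. By compactness, every plane is the range of a projection of norm one. Kakutani's Theorem \cite{K} says that such a space $V$ is Euclidean.

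Now \eqref{eq:Pi} holds for all orthogonal projections onto planes. By $N$ such projections one can turn a vector through an angle $\theta$ in any direction, multiplying its length by $\cos^N(\theta/N)$. Letting $N\to\infty$ we get $g_x(w)\le g_x(v)$ whenever $\|w\|=\|v\|$. So (W1) holds on $V$, a contradiction.

\textsc{Step 2:} an expanding chain in $V$.

Take the pairs from Step 1, with corresponding points $x_i\in X$. Set
$$
 \psi_i:=\frac{\phi_i}{2\phi_i(v_i)},\qquad S_iw:=w-\psi_i(w)v_i,\qquad S:=S_3S_2S_1.
$$
As in the Gauss--Seidel method, $(I-S)w=\sum_i\psi_i(S_{i-1}\cdots S_1w)v_i$. The functional $\psi_i\circ S_{i-1}\cdots S_1-\psi_i$ is a combination of the $\psi_j$ with $j<i$. Hence $\det(I-S)=\det(\psi_i(v_j))<0$, and $S$ has a real eigenvalue $\Lambda>1$.

Let $w^0$ be an eigenvector, $w^i:=S_iw^{i-1}$, $\la_i:=\psi_i(w^{i-1})$ and $\bar x_i:=\la_ix_i$. Omit the indices with $\la_i=0$ and number the others $1,\dots,m$. Then $w^m=\Lambda w^0$. The derivative of $g_{\bar x_i}\restriction_V$ at $w^{i-1}-w^i=\la_iv_i$ is $(\mathrm{sign}\,\la_i)\phi_i$. This functional is positive at $w^i$, because $\psi_i(w^i)=\la_i/2$.

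\textsc{Step 3:} the sets.

Put $e=e^0:=(1-\Lambda)^{-1}\sum_i\bar x_i$ and $e^i:=e^{i-1}-\bar x_i$, so that $e^m=\Lambda e$. Scale $w^0$ so that $\|e\|+\rho\le1$, where $\rho:=\|w^0\|$. Choose representatives $\{w_n^i\}$ such that $w_n^m=\Lambda w_n^0$, and $w_n:=w_n^0$ satisfies \eqref{eq:rho} for the indices in some member of $\U$. Let $e_n^i:=e^i+w_n^i$.

Fix $i$, and let $j_n$ be a unit functional norming $e_n^{i-1}-e_n^i$. Then $b\mapsto\lim_\U j_n(b_n)$ is a subgradient of $g_{\bar x_i}$ at $w^{i-1}-w^i$. By Step 2, $\lim_\U j_n(w_n^i)>0$. Pass to a subsequence, common to all $i$, on which \eqref{eq:rho} holds, $j_n(w_n^i)\ge2\delta>0$, and $j_n$ converges weakly to some $j$.

As $k\to\infty$ we have $j(w_k^i)\to0$ and $j_n(w_k^i)\to0$ for each $n$. As $n\to\infty$ we have $j_n(w_k^i)\to j(w_k^i)$ for each $k$. So a further subsequence satisfies $j_n(w_k^i)\le\delta$ for all $k\neq n$. Let $B_i:=\cco\{e_k^i:k\ge1\}$. For some $\delta'>0$ the inequality
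$$
 j_n(e_n^i-y)\ge\delta'\|e_n^i-y\|
$$
holds at all points $y=e_k^i$, and hence on $B_i$. Therefore
$$
 \|e_n^{i-1}-y\|\ge\|e_n^{i-1}-e_n^i\|+\delta'\|e_n^i-y\|,\quad\forall y\in B_i,
$$
and $e_n^i$ is the unique nearest point to $e_n^{i-1}$ in $B_i$.

Finally, appending the sets $\Lambda B_i$, $\Lambda^2B_i$, and so on, replaces $\Lambda$ by any of its powers.
\end{proof}

\section{Properties of programs}\label{sec:prog}
First we turn a program into a convex function. Fix a convex $C^2$ function $H:\R\to[0,\infty)$ with $H=0$ on $(-\infty,-2]$ and $H'=1$ on $[-1,\infty)$. Fix also $\gamma>0$ with $(1-\gamma)(p-1)\ge\alpha+3\gamma$. To the steps of a program we assign the \emph{windows}
$$
 T_i:=(t_i-3\tau_i,t_i+3\tau_i),\qquad\tau_i:=d_i^\gamma,\quad t_i:=3\tau_i+6\sum_{j<i}\tau_j.
$$
They are disjoint and ordered in the same way as the steps.

\begin{lemm}\label{lem:sim}
Let a program in $Y$ satisfy $\dist(0,A_i)\le1/2$ and $d_i\le1$ for all $i$. Then there is a convex function $G:\R\oplus_pY\to[0,\infty)$ with the following properties.
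\begin{itemize}
\item[(i)] Its Lipschitz constant is at most $L\sum_id_i^\gamma$, where $L$ depends only on $p$ and $\alpha$. If $Y=\ell_p$, then $G$ has an $\alpha$-H\"older derivative.
\item[(ii)] Let $(t(\cdot),y(\cdot))$ be an absolutely continuous, a.e. differentiable curve with $\|y\|<1/2$. Suppose that at almost every moment there are $\sigma\in[1/2,2]$ and $\eta\in\pa_yG(t,y)$ with
\be\label{eq:motion}
 t'>0,\qquad\|y'\|=(\|\eta\|/\sigma)^{1/(p-1)}t',\qquad\eta(y')=-\|\eta\|\,\|y'\|.
\ee
If $t$ crosses the windows of a set of consecutive steps, then the increments of $y$ over these windows form a run of these steps.
\end{itemize}
\end{lemm}
\begin{proof}
Let $M(\theta,v):=|\theta|+H(v-|\theta|)$ for $\theta\in\R$ and $v\ge0$. Since $0\le H'\le1$, the function $M$ is convex and non-decreasing in $v$. For $|\theta|\le1$ it equals $v$ plus a constant. So $M$ is $C^2$ with bounded first and second derivatives. For $|\theta|\ge3$ and $v\le1$ it equals $|\theta|$. Set
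$$
 \psi_i(y):=\int_0^{\dist(y,A_i)}\min\{1,(r/d_i)^\alpha\}\,dr,\qquad c_i:=2\Big(\frac{d_i}{\mu\tau_i}\Big)^{p-1},
$$
$$
 G(t,y):=\sum_ic_i\,M\Big(\frac{t-t_i}{\tau_i},\psi_i(y)\Big).
$$

(i) By the choice of $\gamma$, the number $c_i(\tau_i^{-2}+d_i^{-\alpha})$ is at most a constant times $d_i^\gamma$. The $i$-th term of $G$ is convex and $2c_i/\tau_i$-Lipschitz, and the series converges at the origin. This gives the first claim.

A continuous convex function $\psi$ has an $\alpha$-H\"older derivative if and only if
$$
 \psi(y+h)+\psi(y-h)-2\psi(y)\le K\|h\|^{1+\alpha}
$$
for some $K$, and the two constants are comparable \cite[Lemma V.3.5]{DGZ}. Such an inequality holds for $\|\cdot\|^{1+\alpha}$ on $\ell_p$, because $1+\alpha\le\min\{p,2\}$, and it is preserved by infimal convolution. Now $\psi_i$ is the infimal convolution of $\dist(\cdot,A_i)$ with $\|\cdot\|^{1+\alpha}/((1+\alpha)d_i^\alpha)$. So the derivative of the $i$-th term of $G$ has H\"older constant $O(c_i(\tau_i^{-2}+d_i^{-\alpha}))$. These constants are summable.

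(ii) On the open ball of radius $1/2$ all $\psi_i$ are less than $1$. There the $i$-th term does not depend on $y$ unless $t\in T_i$. So $y'=0$ while $t$ is outside the windows.

Let $t\in T_i$ and $\delta:=\dist(y,A_i)$. By the chain rule, $\eta$ is either zero or a positive multiple of a subgradient of norm one of $\dist(\cdot,A_i)$ at $y$. In both cases \eqref{eq:motion} gives $\delta'=-\|y'\|$ a.e. Since the distance is $1$-Lipschitz, \eqref{eq:R1} follows. Since $\|\eta\|\le c_i$, the length of $y$ over $T_i$ is at most $6\tau_i(2c_i)^{1/(p-1)}=Cd_i$.

While $|t-t_i|\le\tau_i$ and $0<\delta\le d_i$, we have $\|\eta\|=c_i(\delta/d_i)^\alpha$, and hence
$$
 \big((\delta/d_i)^\mu\big)'\le-t'/\tau_i.
$$
So $\delta$ reaches zero if it was at most $d_i$ on entering the window. This is \eqref{eq:R2}.
\end{proof}

We shall write programs in $\ell_p$-sums, naming each step by the condition which defines its set. The following facts are used repeatedly.
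\begin{itemize}
\item By \eqref{eq:R1}, a step does not change the coordinates absent from its condition. A \emph{ball step} $\|x\|\le r$, where $r\ge0$, does not increase $\|x\|$.
\item The runs of a program from a bounded set end in a bounded set. So a further step of large enough capacity is completed in all of them. Capacities which we do not specify are chosen in this way.
\item Let a real coordinate $b$ be zero, and let $v$ have a nearest point in a closed convex set $B$, at distance $\delta$. Then a completed step $b\ge\dist(v,B)$ leads to a point $(b^+,v^+)$ with
\be\label{eq:measure}
 b^+=\|v^+-v\|=\dist(v^+,B)=\delta/2.
\ee
Indeed, $b^++\|v^+-v\|\ge\delta$, and under this constraint $(b^+)^p+\|v^+-v\|^p$ is least exactly when both numbers equal $\delta/2$.
\end{itemize}

Let $I_n:=[10^{-3n-2},10^{-3n}]$ for $n\ge1$. A \emph{decoder} for $X$ is a program in $\ell_p^2\oplus_pX$, together with $e\in X$, $\rho>0$ and a weakly null sequence $\{w_n\}$ satisfying \eqref{eq:rho}, with the following property. Each run from $(a_0,0,0)$ with $|a_0|\le1$ ends at a point $(a,z,x)$ such that
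\be\label{eq:dec}
 |a-a_0|\le|a_0|/3,\qquad\text{and}\qquad\|x-e-w_n\|\le a_0\ \text{ if }a_0\in I_n.
\ee
Thus it converts the order of magnitude of a small number into a direction in $X$, and it roughly preserves the number.

\begin{lemm}\label{lem:dec}
A reflexive space $X$ which is not Euclidean at infinity has a decoder.
\end{lemm}
\begin{proof}
\textsc{Case 1:} (W1) fails.

Take the objects given by Lemma~\ref{lem:amp}. Put $r_j:=\Lambda^{-j}$ and $\kappa_j:=750\cdot10^{3j}r_j$, so that $\sum_{j\ge1}\kappa_j\le1/4$. The program consists of blocks numbered $\dots,3,2,1$, in this order. Block $j$ has the steps
\begin{itemize}
\item[(1)] $z=0$; then $\|x\|\le r_j$;
\item[(2)] $z=\kappa_ja$;
\item[(3)] $z+\|x-r_je_j\|\le3r_j$;
\item[(4)] $x\in r_jB_1$; \dots; $x\in r_jB_m$.
\end{itemize}
Suppose that $|a|\le2$ throughout the block and that the steps (1) are completed. Each set in (2)--(4) can be reached by replacing $(z,x)$ with a pair of norm at most $K_0\kappa_j$, where $K_0$ does not depend on $j$. So the distance to it is at most $\|(z,x)\|+K_0\kappa_j$. By induction over these $m+2$ steps, there is $K$ independent of $j$ such that capacity $K\kappa_j$ ensures their completion. Give them this capacity, and give the steps (1) the capacity $C(m+2)K\sum_{k>j}\kappa_k$. The capacities decay geometrically, so we have a program.

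Consider a run from $(a_0,0,0)$ with $|a_0|\le1$. Only the steps (2)--(4) can increase $|z|$ or $\|x\|$. So on entering block $j$ these numbers do not exceed the capacity of the steps (1), which are therefore completed.

The coordinate $a$ changes only in the steps (2), and in block $j$ it changes by at most $\kappa_j|a|$. Hence the supremum $\bar a$ of $|a|$ along the run satisfies $\bar a\le|a_0|+\bar a/4$. Thus $|a-a_0|\le\bar a/4\le|a_0|/3$ throughout. In particular, all steps are completed.

Let $a_0\in I_n$. After step (2) of block $n$ we have $z\ge5r_n$, so $Z:=z-3r_n\ge R:=\|x-r_ne_n\|$. A point $(\tilde z,\tilde x)$ of the cone (3) with $\|\tilde x-r_ne_n\|=s$ satisfies
$$
 \|(z,x)-(\tilde z,\tilde x)\|^p\ge(Z+s)^p+|R-s|^p.
$$
For $s>0$ this exceeds $Z^p+R^p$. So step (3) leads to the vertex of the cone, where $x=r_ne_n$. The steps (4) then give $x=r_{n-1}e_n$.

In a block $j<n$ entered with $x=r_je_n$, we have $z\le r_j$ after step (2). So step (3) does nothing, and the block ends with $x=r_{j-1}e_n$. Therefore the run ends with $x=e_n$.

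\textsc{Case 2:} (W2) fails.

Then $g_e(w)=\|e\|=1$ for some $e\in X$ and $w\neq0$. By convexity we may assume that $\rho:=\|w\|\le1$. Take $e^*\in X^*$ with $\|e^*\|=e^*(e)=1$, and let $Qx:=x-e^*(x)e$. Replace $w_n$ by $Qw_n$, pass to a subsequence and normalise. This gives \eqref{eq:rho}, $e^*(w_n)=0$ and $0\le\eps_n:=\|e+w_n\|-1\to0$. By passing to a further subsequence we can make this convergence as fast as we wish.

The program has two steps. The first is $z=a/4$. It takes $(a_0,0)$ to $(4ca_0,ca_0)$, where $c$ is a constant with $|4c-1|\le1/4$. So $0<c<1/3$, and the first part of \eqref{eq:dec} holds.

In $\ell_p^2$, the point of the unit ball centred at $(0,2)$ which is nearest to $(s,0)$ is
$$
 \omega(s)=(\omega_1(s),\omega_2(s)):=(0,2)+\frac{(s,-2)}{\|(s,2)\|}.
$$
It is at distance $d(s):=\|(s,2)\|-1\le1+|s|$, and $\omega_2(s)\ge1$. Let $\phi_s$ be the unit functional norming $(-s,2)$. By strict convexity, $\phi_s(\omega(s')-(s,0))>d(s)$ for $s'\neq s$. By compactness, the difference is at least some $\nu_n>0$ whenever $s\in cI_n$ and $s'\in\bigcup_{k\neq n}cI_k$. The numbers $\nu_n$ do not depend on $\{w_n\}$. The second step is
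$$
 (z,x)\in A:=\cco\{(\omega_1(s),\omega_2(s)e+w_k):\ k\ge1,\ s\in cI_k\}.
$$

Let $a_0\in I_n$ and $s:=ca_0$. For $(z,x)\in A$ we have
$$
 \|(z-s,x)\|\ge\phi_s(z-s,e^*(x))\ge d(s)+\frac{\nu_n}2\|Qx-w_n\|,
$$
since the last inequality holds at the points generating $A$. On the other hand, $\|\omega_2(s)e+w_n\|\le\omega_2(s)+\eps_n$, so $\dist((s,0),A)\le d(s)+\eps_n$. Hence each nearest point $(z,x)$ satisfies $\|Qx-w_n\|\le2\eps_n/\nu_n$ and $1\le e^*(x)\le\|x\|\le1+s+\eps_n$. Therefore
$$
 \|x-e-w_n\|\le a_0/3+\eps_n+2\eps_n/\nu_n,
$$
which is at most $a_0$ if the $\eps_n$ are small enough.
\end{proof}

\begin{lemm}\label{lem:norun}
Let $X$ have a decoder. Then there is a program in $\ell_p^4\oplus_pX$, made of blocks numbered $\dots,3,2,1$, such that for every $k$ the part $\PP_k$ formed by the blocks $j\ge k$ has no run from the origin. Moreover, $\sup\dist(0,A_i)$ and $\sum d_i^\gamma$, taken over $\PP_k$, tend to zero as $k\to\infty$.
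\end{lemm}
\begin{proof}
Let $\mathcal D$ be the decoder and $B:=\cco\{e+w_n:n\ge1\}$. As $\{w_n\}$ is weakly null, each point of $B$ has the form $e+\sum\theta_nw_n$ with $\theta_n\ge0$ and $\sum\theta_n\le1$. So \eqref{eq:rho} gives
\be\label{eq:notatt}
 \|x-e\|<\rho,\quad\forall x\in B.
\ee
Denote the coordinates by $(a,z,b_0,b_1,x)$. For $i=0,1$ put $\la_i:=30^{-i}$, and consider the affine functions
$$
 \beta_i:=\frac{\la_i\rho}2-b_i,\qquad F:=\frac{\beta_0+\beta_1}2-2^{1-1/p}z.
$$
Let $\mathcal C$ be the following program. First for $i=0$, and then for $i=1$, it performs
$$
 \la_i\mathcal D;\qquad x\in\la_iB;\qquad b_i\ge\|x-\la_ie\|;\qquad z=0;\qquad x=0.
$$
After these two passes it performs
$$
 a=0;\qquad z\ge\dist\big((b_0,b_1),\{\beta_0=\beta_1\}\big);\qquad a\ge\dist\big((z,b_0,b_1),\{F=0\}\big).
$$
We claim that each run of $\mathcal C$ from $(a_0,0,0,0,0)$ with $|a_0|\le10^{-3}$ ends with
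\be\label{eq:cycle}
 a>0,\qquad\text{and}\qquad a\le a_0\ \text{ if }a_0>0.
\ee

Let $\beta$ be the value of $\min\{\beta_0,\beta_1\}$ after the two passes. By \eqref{eq:measure}, $\beta_i=(\la_i\rho-\|x-\la_ie\|)/2$, where $x$ is the point of $\la_iB$ reached in pass $i$. So $\beta>0$ by \eqref{eq:notatt}.

Let $a_0>0$. If $a_0\in I_n$, then by \eqref{eq:dec} the point reached in $B$ is within $2a_0$ of $e+w_n$. Thus \eqref{eq:rho} gives $\beta_0\le3a_0/2$. Otherwise $10^{-3n-3}<a_0<10^{-3n-2}$ for some $n\ge1$. The first pass leaves a value $a_1\in[2a_0/3,4a_0/3]$, and then $30a_1\in I_n$. The same argument for the second pass gives $\beta_1\le3a_1/2$. In both cases $\beta\le2a_0$.

The point of the diagonal of $\ell_p^2$ nearest to $(\beta_0,\beta_1)$ has both coordinates equal to $(\beta_0+\beta_1)/2$. By \eqref{eq:measure} and strict convexity, the last but one step moves $(\beta_0,\beta_1)$ halfway to this point. So it preserves $\beta_0+\beta_1$, and it sets $z$ equal to $2^{1/p-2}$ times the previous value of $|\beta_0-\beta_1|$. After it, $F=\beta$. The linear part of $F$ has norm at least $1$, so the last step gives $0<a\le\beta/2$. This proves \eqref{eq:cycle}.

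Let $D$ be the sum of the capacities in $\mathcal C$. Block $j$ consists of the ball steps
$$
 z=0;\qquad b_0=0;\qquad b_1=0;\qquad x=0;\qquad|a|\le10^{-3}2^{-j},
$$
each of capacity $CD2^{-j}$, followed by $2^{-j}\mathcal C$. The last assertion of the lemma is clear.

Suppose that $\PP_k$ has a run from the origin. Ball steps do not increase the norm of any coordinate. So on entering block $j$ each coordinate has norm at most $CD\sum_{i>j}2^{-i}=CD2^{-j}$, and the five ball steps are completed. Let $a_j$ be the value of $a$ at the end of block $j$. By \eqref{eq:cycle},
$$
 0<a_k\le a_{k+1}\le a_{k+2}\le\dots
$$
But $a_j\to0$, a contradiction.
\end{proof}

\section{Results}\label{sec:res}
We begin with existence. The scheme is the usual one, see \cite{AGS}. The point is that its weakly convergent subsequences converge in norm.

\begin{prop}\label{pro:exist}
A space which is Euclidean at infinity has the descent property.
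\end{prop}
\begin{proof}
Let $f$ be proper, lower semicontinuous and convex, $x_0\in\dom f$ and $\tau=1/n$. By reflexivity we can choose successively minimisers $x_k$ of $f+\|\cdot-x_{k-1}\|^2/(2\tau)$. Put $v_k:=(x_k-x_{k-1})/\tau$. There is $j_k\in J(v_k)$ with $-j_k\in\pa f(x_k)$. Hence
\be\label{eq:disc}
 \tau\|v_k\|^2\le f(x_{k-1})-f(x_k),\qquad|\nabla f|(x_k)\le\|v_k\|\le|\nabla f|(x_{k-1}).
\ee
Let $u^n$ be the piecewise affine curve with $u^n(k\tau)=x_k$. Let $\bar u^n$, $v^n$, $j^n$ equal $x_k$, $v_k$, $j_k$ on $((k-1)\tau,k\tau]$.

As $f$ has a continuous affine minorant, \eqref{eq:disc} bounds $\int_0^T\|v^n\|^2$ uniformly in $n$ for each $T$. So the $u^n$ are uniformly $1/2$-H\"older on $[0,T]$, and $\bar u^n(t)-u^n(t)\to0$. Since $\|v^n\|$ is non-increasing, the $v^n$ are uniformly bounded on $[\delta,\infty)$ for each $\delta>0$. Passing to a subsequence, we may assume that for all $t$ the points $u^n(t)$ converge weakly to some $u(t)$, and the norms of $w^n(t):=u^n(t)-u(t)$ converge to some $r(t)$. The function $r$ is continuous and $r(0)=0$. We will show that $r=0$.

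For $\theta>0$ we have $f(u(\theta))\le\liminf f(\bar u^n(\theta))\le f(x_0)$ and
$$
 j^n(\theta)\big(\bar u^n(\theta)-u(\theta)\big)\le f(u(\theta))-f(\bar u^n(\theta)).
$$
Therefore
\be\label{eq:mono}
 \limsup_{n\to\infty}j^n(\theta)(w^n(\theta))\le0.
\ee
Fix $0<\delta\le s<t$, and let $L$ bound the $v^n$ on $[\delta,\infty)$. Take $\phi_n\in J(w^n(t))$ and a subsequence along which $\phi_n\to\phi$ weakly. Then
\begin{align*}
 \frac{r(t)^2-r(s)^2}2&\le\limsup\phi_n\big(w^n(t)-w^n(s)\big)\\
 &=\limsup(\phi_n-\phi)\big(u^n(t)-u^n(s)\big)\\
 &\le\int_s^t\limsup(\phi_n-\phi)(v^n(\theta))\,d\theta\le4L^2(t-s)^2.
\end{align*}
The last line uses Fatou's Lemma, and then Lemma~\ref{lem:key} with \eqref{eq:mono} and $\|w^n(t)-w^n(\theta)\|\le2L(t-s)$. Summing over fine partitions shows that $r$ is non-increasing on $(0,\infty)$. So $r=0$.

Thus $\bar u^n(t)\to u(t)$ in norm, and $v^n\to u'$ weakly in $L^2(0,T;X)$. From \eqref{eq:disc}, the lower semicontinuity of $f$ and $|\nabla f|$, and Fatou's Lemma we get
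$$
 f(u(t))+\frac12\int_0^t\|u'\|^2+\frac12\int_0^t|\nabla f|^2(u)\le f(x_0),\quad\forall t>0.
$$
As the slope is a strong upper gradient, $f\circ u$ is locally absolutely continuous and $-(f\circ u)'\le|\nabla f|(u)\|u'\|$. Together these force $-(f\circ u)'=\|u'\|^2=|\nabla f|^2(u)$ a.e.
\end{proof}

\begin{theorem}\label{thm:main}
Let $X$ be a Banach space and $1<p<\infty$. The following are equivalent.
\begin{itemize}
\item[(a)] $X$ is Euclidean at infinity.
\item[(b)] $\ell_p^m\oplus_pX$ has the descent property for every $m\ge0$.
\item[(c)] Each convex, Lipschitz and bounded below function on $\ell_p^5\oplus_pX$ has a gradient curve from the origin on some interval.
\end{itemize}
\end{theorem}
\begin{proof}
(a)$\Rightarrow$(b). The $\ell_p^m$-component of a weakly null sequence tends to zero in norm. So $\ell_p^m\oplus_pX$ inherits \eqref{eq:E1} and \eqref{eq:E2}, and Proposition~\ref{pro:exist} applies.

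(b)$\Rightarrow$(c) is trivial.

(c)$\Rightarrow$(a). On a non-reflexive space, James' Theorem provides a unit functional $\xi$ which does not attain its norm. A gradient curve of $H\circ\xi$ from the origin would satisfy $-\xi(u(s))=s\ge\|u(s)\|$ for small $s>0$, which is impossible. So $X$ is reflexive.

Suppose that $X$ is not Euclidean at infinity, and let $Y:=\ell_p^4\oplus_pX$. Lemmas~\ref{lem:dec} and~\ref{lem:norun} give the programs $\PP_k$. For large $k$, Lemma~\ref{lem:sim} applies to $\PP_k$ and gives a function $G$ with Lipschitz constant at most $1/2$. Set
\be\label{eq:f}
 f(t,y):=H(-t)+G(t,y),\quad(t,y)\in\R\oplus_pY=\ell_p^5\oplus_pX.
\ee
This function is convex, Lipschitz and non-negative. Let $u=(t,y)$ be a gradient curve of $f$ from the origin. We shorten it so that $t<1$ and $\|y\|<1/2$.

Each subgradient of $f$ along $u$ has the form $(-\sigma,\eta)$ with $\sigma\in[1/2,3/2]$ and $\eta\in\pa_yG(t,y)$. In particular, $u'\neq0$ a.e. Now \eqref{eq:steep} and the equality case of H\"older's inequality give \eqref{eq:motion}. So $t$ increases strictly from $0$, and it crosses all windows of $\PP_l$ for some $l\ge k$. By Lemma~\ref{lem:sim}, $\PP_l$ has a run from the origin. This contradicts Lemma~\ref{lem:norun}.
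\end{proof}

Godunov \cite{G} proved that Peano's Theorem holds only in finite dimensions. Here is the counterpart for gradient curves.

\begin{corr}\label{cor:renorm}
A Banach space has the descent property under all equivalent norms if and only if it is finite-dimensional. In infinite dimensions, the equivalent norms for which some convex Lipschitz function has no gradient curve from the origin are dense.
\end{corr}
\begin{proof}
The finite-dimensional and the non-reflexive spaces were treated above. Let $X$ be reflexive and infinite-dimensional, let $\|e\|=\|e^*\|=e^*(e)=1$, and let $\eps\in(0,1)$. The space $Y:=\ker e^*$ is isomorphic to $\ell_2^4\oplus_2(\R\oplus_\infty X_1)$ with $X_1$ infinite-dimensional, and $\R\oplus_\infty X_1$ violates \eqref{eq:E2}. Transfer the norm of this sum to $Y$, and scale it to a norm $|\cdot|\ge\|\cdot\|/\eps$.

Put $N(te+y):=(t^2+|y|^2)^{1/2}$. The dual norm satisfies $N^*\le(1+\eps)\|\cdot\|$ and $N^*(e^*)=1$. Renorm $X$ so that its dual norm is $\max\{N^*,(1-\eps)\|\cdot\|\}$. This is within the factors $1\pm\eps$ of the original dual norm, and it equals $N^*$ on an open neighbourhood of $-e^*$.

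Take the function \eqref{eq:f} for $N$, with $k$ so large that its subgradients near the origin lie in this neighbourhood. For $u'\neq0$, condition \eqref{eq:steep} says that a positive multiple of $-u'$ is a subgradient of the dual norm at $\xi$. So a gradient curve from the origin for the new norm would satisfy \eqref{eq:steep} for $N$ at small times, with $u'\ne0$. The proof of Theorem~\ref{thm:main} used nothing else to reach a contradiction.
\end{proof}

\section{Classical spaces}\label{sec:class}
Call $Z$ a \emph{quotient} of $X$ if some linear map $Q:X\to Z$ takes the open unit ball onto the open unit ball. Then $|\nabla(f\circ Q)|=|\nabla f|\circ Q$. If $u$ is a gradient curve of $f\circ Q$, then
$$
 |u'|^2=-(f\circ Qu)'\le|\nabla f|(Qu)\,|(Qu)'|\le|u'|^2,
$$
so $Qu$ is a gradient curve of $f$. Thus counterexamples lift from quotients. This often removes the extra coordinates.

Recall that the Jordan--von Neumann constant of a space is the supremum of $(\|v+w\|^2+\|v-w\|^2)/(2\|v\|^2+2\|w\|^2)$. The infimum of this ratio is the reciprocal number.

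\begin{theorem}\label{thm:class}
Let $1<p<\infty$.
\begin{itemize}
\item[(i)] Let $L^p(\Omega)$ be infinite-dimensional and let $E\neq\{0\}$ be a Banach space. Then $L^p(\Omega;E)$ has the descent property if and only if $p=2$ and $E$ is a Hilbert space.
\item[(ii)] The Sobolev spaces $W^{k,p}$ on a non-empty open subset of $\R^d$, with the norm $(\sum_{|\beta|\le k}\|D^\beta u\|_p^p)^{1/p}$, and the Schatten classes $S_p$ have the descent property if and only if $p=2$.
\item[(iii)] The $\ell_2$-sum of a sequence of non-zero finite-dimensional spaces $E_n$ has the descent property if and only if their Jordan--von Neumann constants tend to $1$.
\end{itemize}
\end{theorem}
\begin{proof}
(i) The space $\ell_p(E)$, and hence $\ell_p^5\oplus_p\ell_p(E)$, is a quotient of $L^p(\Omega;E)$. So the descent property implies that $\ell_p(E)$ is Euclidean at infinity. Applying \eqref{eq:E1} to the shifts of two vectors gives the parallelogram law in $\ell_p(E)$. The converse is the Hilbert case.

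(ii) These spaces have $\ell_p$ as a quotient. For $S_p$, take the diagonal. For $W^{k,p}$, take unit vectors supported in disjoint balls, and apply their norming functionals to the restrictions to these balls.

(iii) For weakly null sequences in such a sum, $\|x+v_n\|^2=\|x\|^2+\|v_n\|^2+o(1)$. So \eqref{eq:E2} holds. The constant of an $\ell_2$-sum is the supremum of the constants of its terms, and weakly null sequences are asymptotically supported in every tail. So \eqref{eq:E1} holds exactly when the constants tend to $1$. It remains to note that $\ell_2^5\oplus_2(\sum_{n>5}E_n)_{\ell_2}$ is a quotient of the sum.
\end{proof}

For example, let $E_n=\ell_{p_n}^{k_n}$, where $p_n\to2$ and $k_n^{|1/p_n-1/2|}\to\infty$. The sum has the descent property, although it is not isomorphic to a Hilbert space.

On $\ell_p$ we can tell exactly how much smoothness restores existence.

\begin{theorem}\label{thm:holder}
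Let $1<p<\infty$, $p\neq2$, and let $\alpha\in(0,1]$ be arbitrary. Every convex function on $\ell_p$ with an $\alpha$-H\"older derivative has a gradient curve from every point if and only if $\alpha\ge p-1$.
\end{theorem}
In particular, for $p>2$ even a Lipschitz derivative is not enough.
\begin{proof}
If $\alpha<p-1$, take the function \eqref{eq:f} for $X=\ell_p$ and use Lemma~\ref{lem:sim}(i).

Let $\alpha\ge p-1$ and $1/p+1/q=1$. Define $\Phi:\ell_q\to\ell_p$ by $\Phi(\xi)_k:=|\xi_k|^{q-1}\mathrm{sign}\,\xi_k$, and put $V:=-\Phi\circ f'$. On a ball this field is bounded and uniformly continuous. The Hausdorff measure of non-compactness $\chi$ of a bounded subset of $\ell_p$ or $\ell_q$ is the limit of the suprema of the norms of its tails. So, for subsets $S$ of a ball of radius $1$,
$$
 \chi(V(S))=\chi(f'(S))^{q-1}\le K\chi(S)^{\alpha/(p-1)}\le K\chi(S).
$$
For a field with these properties, $u'=V(u)$ has a local solution starting at the centre of the ball, see \cite[\S2]{D}. This solution satisfies \eqref{eq:steep} with $\xi=f'(u)$. If $f'$ does not vanish at the initial point, a change of time turns it into a gradient curve. Otherwise the constant curve is one.
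\end{proof}

Finally, a lower semicontinuous convex function may have no gradient curves at all. Compare \cite{HJ} for general vector fields.

\begin{theorem}\label{thm:nowhere}
Let $1<p<\infty$, $p\neq2$. There is a proper, lower semicontinuous, convex and non-negative function on $\ell_p$ which has no gradient curve on any interval.
\end{theorem}
\begin{proof}
Take the programs $\PP_n$ for $X=\ell_p$, and let $\rho_k:=2^{-k-k_0}$ with $k_0\ge1$. Choose $n_k$ so large that Lemma~\ref{lem:sim} applies to $\PP_{n_k}$, and its capacities satisfy $C\sum d_i<\rho_k$ and $\sum d_i^\gamma\le\rho_k^\gamma$. Let $G_k$ be the function given by that lemma for the step $(\{0\},\rho_k)$ followed by $\PP_{n_k}$. Its windows lie in $(0,12\rho_k^\gamma)$. For large $k_0$ the sum of the Lipschitz constants of the $G_k$ is at most $1/2$.

Let $\{s_k\}$ be dense in $\R$. On $\R\oplus_p\ell_p(\ell_p)$, which is isometric to $\ell_p$, define
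$$
 f_0(t,\{y_k\}):=-t+\sum_k\big(G_k(t-s_k,y_k)-G_k(-s_k,0)\big)
$$
if $\|y_k\|\le\rho_k$ for all $k$, and $f_0:=+\infty$ otherwise. Let $f:=\exp f_0$, so that $\pa f=f\,\pa f_0$.

Suppose that $f$ has a gradient curve. As in the proof of Theorem~\ref{thm:main}, each $y_k$ satisfies \eqref{eq:motion}. Now $\eta$ is the sum of a subgradient of $G_k(t-s_k,\cdot)$ and a normal to the ball of radius $\rho_k$. Since $t$ is strictly increasing, it crosses $[s_k,s_k+12\rho_k^\gamma]$ for some $k$.

In the first window, as long as $y_k\neq0$, both terms of $\eta$ are non-negative multiples of the derivative of the norm at $y_k$. So $\|y_k\|$ decreases at least as fast as in the proof of Lemma~\ref{lem:sim}, and it is zero at the end of this window. From then on the normal vanishes while $\|y_k\|<\rho_k$, and the same proof bounds the length of $y_k$ by $C\sum d_i<\rho_k$. So the sphere is never reached. We obtain a run of $\PP_{n_k}$ from the origin, a contradiction.
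\end{proof}

By \cite{TZ,IZ}, this function is still determined, among lower semicontinuous convex functions, by its slope and its infimum. So the methods of those papers apply in cases where there is no gradient curve to follow.

\bigskip

\noindent\textbf{Appendix.}
In Theorem~\ref{thm:main}(c) one cannot replace $\ell_p^5\oplus_pX$ by $X$. Let $X$ be $\ell_2$ with the norm $\|x\|:=\|x\|_2+\|x\|_\infty$. The unit vectors violate \eqref{eq:E1}. We show that every continuous convex $f$ on $X$ nevertheless has a gradient curve from every point $x$.

We may assume that $x$ is not a minimiser. Then the minimiser $v$ of $f'(x;\cdot)+\|\cdot\|^2/2$ is non-zero. For large $N$, the norm coincides near $v$ with
$$
 |y|:=\|y\|_2+\max_{k\le N}|y_k|,
$$
which is uniformly convex and Euclidean at infinity. So $v$ also minimises $f'(x;\cdot)+|\cdot|^2/2$. Hence $f'(x;v)=-|v|^2$, and the slope of $f$ at $x$ for the new norm is $|v|$.

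Let $u$ be the curve given by Proposition~\ref{pro:exist} for the new norm, and let $\xi_s$ be the subgradients in \eqref{eq:steep}. By \eqref{eq:disc}, $|u'|\le|v|$. Also $\limsup_{s\to0}\xi_s(v)\le f'(x;v)=-|v|^2$. So, as $s\to0$ outside a null set, $|u'(s)|\to|v|$ and $|u'(s)+v|\to2|v|$. By uniform convexity, $u'(s)\to v$. For small $s$ the two duality maps therefore agree at $u'(s)$, and $u$ is a gradient curve for the original norm as well.

We do not know whether one extra coordinate suffices in Theorem~\ref{thm:main}(c). Nor do we know whether the full descent property of $X$ alone, which includes initial points of infinite slope, implies that $X$ is Euclidean at infinity.

\end{document}
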